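\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\CG}{\mathcal{CG}(S)}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\HH}{\mathbb{H}^2}

\parskip=\medskipamount

\begin{document}
\title[Limit laminations of random walks]
{On the limit laminations of random walks on the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hamenst\"adt's theorem which realizes the Poisson
boundary of a random walk on the mapping class group on the space of minimal
and maximal geodesic laminations. The principal curve graph used in the
original proof is replaced by one compactness argument in the hyperbolic plane
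and L\'evy's zero-one law.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an oriented surface of genus $g$ with $m$ punctures, where
$3g-3+m\geq 2$, and let $\MCG$ be its \emph{mapping class group}. A probability
measure $\mu$ on $\MCG$ determines a \emph{random walk} $w_n=h_1\cdots h_n$
whose increments $h_i$ are independent with law $\mu$. The \emph{Poisson
boundary} of the walk is the space of ergodic components of the time shift on
its sample paths. It is \emph{realized} by a Borel probability measure $\nu$ on
a topological $\MCG$-space $X$ if it is equivariantly isomorphic to $(X,\nu)$
modulo null sets. Such a measure is \emph{stationary}, that is,
$\nu=\sum_h\mu(h)h_*\nu$.

The first realization, on the space of projective measured foliations, is due
to Kaimanovich and Masur \cite{KM96}. Call a pseudo-Anosov element
\emph{principal} if its axis lies in the principal stratum, which consists of
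the quadratic differentials with simple zeros and a simple pole at each
puncture. Gadre and Maher \cite{GM18} considered non-elementary walks with
finite first moment in the word metric which can reach a principal element.
They proved that the Teichm\"uller geodesic determined by a typical biinfinite
path lies in the principal stratum. Maher, Masai and Schleimer \cite{MMS20}
studied the singularities of random pseudo-Anosov elements by electrifying the
curve graph. Our aim is a simple proof of the theorem of Hamenst\"adt
\cite{H25} stated below.

Fix a complete hyperbolic metric of finite area, so that $S=\HH/\Gamma$. A
\emph{lamination} is a nonempty compact subset of $S$ which is a disjoint union
of simple complete geodesics. It is \emph{minimal} if every half-leaf is dense,
\emph{filling} if its complementary regions are ideal polygons with at most one
puncture each, and \emph{maximal} if they are ideal triangles and once
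punctured monogons. We write $\cM$ for the set of laminations which are both
minimal and maximal. A \emph{curve} is a simple closed geodesic. The
\emph{curve graph} $\CG$ has the curves as vertices and the pairs of disjoint
curves as edges.

The measure $\mu$ is \emph{non-elementary} if the semigroup generated by its
support contains two pseudo-Anosov elements with no common fixed lamination in
the Gromov boundary $\partial\CG$. It has \emph{finite entropy} if
$-\sum_h\mu(h)\log\mu(h)<\infty$, and \emph{finite logarithmic moment} on $\CG$
if $\sum_h\mu(h)\log^+d_{\CG}(c,hc)<\infty$ for some curve $c$.

\begin{theorem}[Hamenst\"adt {\cite[Theorem 1]{H25}}]\label{poisson}
Let $\mu$ be a non-elementary probability measure on $\MCG$ with finite entropy
and finite logarithmic moment on $\CG$. Suppose that the semigroup generated by
its support contains a principal pseudo-Anosov element. Then the Poisson
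boundary of the walk is realized by a stationary measure on $\cM$, equipped
with the Hausdorff topology.
\end{theorem}

Like \cite{H25}, we start from the theorem of Maher and Tiozzo \cite{MT18} that
the Poisson boundary is realized by the hitting measure on $\partial\CG$, which
is the space of \emph{all} minimal filling laminations. The problem is to show
that the non-maximal ones form a null set. In \cite{H25} this is done by
constructing a new graph, the principal curve graph, proving that it is
hyperbolic and unbounded, and determining its boundary and its loxodromic
elements. These steps use train track splitting sequences, a hyperbolicity
criterion of Kapovich and Rafi, and limits of Teichm\"uller geodesics. We use
instead the following elementary notion. Here and below, $\tilde\xi$ denotes
the preimage in $\HH$ of a lamination $\xi$, and two geodesics in $\HH$
\emph{cross} if they meet in exactly one point.

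\begin{defi}
Let $\lambda$ be a minimal filling lamination. A geodesic in $\HH$ is
\emph{compatible} with $\lambda$ if it is a leaf of $\tilde\alpha$ for some
lamination $\alpha\supset\lambda$. A \emph{cross} for $\lambda$ is a pair
$(a,b)$ of crossing geodesics, each of which is compatible with $\lambda$. For
a curve $c$ and an integer $k\geq0$, let $A(c,k)\subset\partial\CG$ be the set
of all $\lambda$ which have a cross $(a,b)$ such that at most $k$ lifts of $c$
cross both $a$ and $b$.
\end{defi}

The basic example of a cross is the pair of diagonals of a complementary
quadrilateral. As $\lambda$ approaches a maximal lamination, the two diagonals
collapse onto a single leaf, and a geodesic which crosses this leaf eventually
crosses both of them. This observation gives all the geometry we need.

\begin{theorem}\label{cover}
Fix a curve $c$, and let $A_k$ be the closure of $A(c,k)$ in $\partial\CG$.
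\begin{enumerate}
\item We have $\partial\CG\setminus\cM=\bigcup_kA_k$. In particular, $\cM$ is a
Borel set.
\item For each $k$, any two distinct points $\lambda,\lambda'\in\cM$ have open
neighborhoods $U,U'$ in $\partial\CG$ such that no translate $hA_k$
$(h\in\MCG)$ meets both $U$ and $U'$.
\end{enumerate}
\end{theorem}

A principal pseudo-Anosov element provides two points of $\cM$ in the support
of the hitting measure. Hence the measures of the translates of $A_k$ are
bounded away from one, and L\'evy's zero-one law forces $A_k$ to be a null set.

This use of the zero-one law is classical. It expresses the strong approximate
transitivity of boundary actions, see Jaworski \cite{J94}. Our compactness
argument, Lemma~\ref{collapse}, is a counterpart of \cite[Lemma 2.5]{H25}, and
both are in the spirit of the argument of Luo in \cite[Section 4.3]{MM99}. No
result of \cite{H25} or \cite{GM18} is used. We do not reprove the results of
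\cite{H25} on the geometry of the principal curve graph itself.

Section~\ref{crosses} contains the proof of Theorem~\ref{cover}, and
Section~\ref{random} the proof of Theorem~\ref{poisson}.

\section{Crosses and the Gromov boundary}\label{crosses}

Let $\cL$ be the space of all laminations with the Hausdorff topology. We use
the following standard facts. For the first two see \cite{CB88,CEG87}.

\begin{itemize}
\item[(F1)] The space $\cL$ is compact and metrizable, and all laminations lie
in a fixed compact subset of $S$. If $\xi_n\to\xi$ in $\cL$, then the leaves of
$\tilde\xi$ are exactly the limits of the convergent sequences of geodesics
$\ell_n$, where $\ell_n$ is a leaf of $\tilde\xi_n$. A maximal lamination is
not properly contained in any lamination.

\item[(F2)] A mapping class acts on laminations through a homeomorphism of
$\partial\HH$ which normalizes $\Gamma$. The induced map on geodesics preserves
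crossing.

\item[(F3)] The graph $\CG$ is hyperbolic \cite{MM99}. By Klarreich's theorem
(see \cite[Section 1]{H06}), the metrizable space $\partial\CG$ is equivariantly
identified with the set of minimal filling laminations, and
$\lambda_n\to\lambda$ in $\partial\CG$ if and only if every accumulation point
of $(\lambda_n)$ in $\cL$ contains $\lambda$.
\end{itemize}

By (F2), we have $hA(c,k)=A(hc,k)$ for all $h\in\MCG$.

\begin{lemma}\label{exist}
If $\lambda\in\partial\CG$ is not maximal and $c$ is any curve, then
$\lambda\in A(c,k)$ for some $k$.
\end{lemma}

\begin{proof}
Some complementary region $P$ of $\lambda$ is an ideal polygon with at least
four sides or a once punctured ideal polygon with $p\geq2$ sides. Let
$v_0,v_1,v_2,v_3$ be consecutive ideal vertices of a lift $\tilde P\subset\HH$.
The geodesics $a=v_0v_2$ and $b=v_1v_3$ cross.

In the first case the stabilizer of $\tilde P$ in $\Gamma$ is trivial. In the
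second it is generated by a parabolic element which shifts the vertices by
$v_i\mapsto v_{i+p}$ $(i\in\mathbb Z)$. As $p\geq2$, in both cases $a$ is
disjoint from its other $\Gamma$-translates, so it projects to a simple
geodesic in $P$. Both ends of this geodesic are asymptotic to leaves of
$\lambda$, so its union with $\lambda$ is compact and hence a lamination. The
same holds for $b$. Thus $(a,b)$ is a cross for $\lambda$.

The points $v_0,\dots,v_3$ cut $\partial\HH$ into four arcs, and a geodesic
which crosses both $a$ and $b$ joins two opposite arcs. Opposite arcs have
disjoint closures, so all such geodesics meet one compact subset of $\HH$. Only
finitely many lifts of $c$ meet this subset.
\end{proof}

\begin{lemma}\label{collapse}
Fix $k$, and let $c_n$ be curves. If laminations $\lambda_n\in A(c_n,k)$
converge in $\partial\CG$ to $\lambda\in\cM$, then $c_n\to\lambda$ in $\cL$.
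\end{lemma}

\begin{proof}
Otherwise we may pass to a subsequence with $c_n\to\xi\neq\lambda$ in $\cL$.
Let $(a_n,b_n)$ be a cross for $\lambda_n$ such that at most $k$ lifts of $c_n$
cross both $a_n$ and $b_n$. By (F1), after moving each cross by an element of
$\Gamma$ the points $a_n\cap b_n$ stay in a compact subset of $\HH$. So we may
assume that $a_n\to a$ and $b_n\to b$, where $a$ and $b$ are geodesics with a
common point.

\emph{The geodesics $a$ and $b$ are one and the same leaf of $\tilde\lambda$.}
Choose laminations $\alpha_n\supset\lambda_n$ such that $a_n$ is a leaf of
$\tilde\alpha_n$. Along a subsequence, both $\alpha_n$ and $\lambda_n$ converge
in $\cL$, and $\lim\alpha_n\supset\lim\lambda_n\supset\lambda$ by (F3). As
$\lambda$ is maximal, $\lim\alpha_n=\lambda$. Thus $a$ is a leaf of
$\tilde\lambda$ by (F1). So is $b$, and two leaves with a common point coincide.

\emph{The leaf $a$ crosses infinitely many leaves of $\tilde\xi$.}
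If $\xi$ and $\lambda$ had no transverse intersection, then $\xi\cup\lambda$
would be a lamination. Maximality of $\lambda$ would give $\xi\subset\lambda$,
and minimality would give $\xi=\lambda$. Hence some open arc $J$ in a leaf of
$\xi$ meets $\lambda$ transversely at a point $y$. Every half-leaf of $\lambda$
is dense, so the projection of $a$ returns arbitrarily close to $y$ at
arbitrarily late times. At each sufficiently close return it is nearly parallel
to the leaf of $\lambda$ through $y$, and so it passes transversely through
$J$. Thus $a$ crosses leaves of $\tilde\xi$ at infinitely many points. These
leaves are distinct, because two geodesics in $\HH$ cross at most once.

Now choose $k+1$ leaves of $\tilde\xi$ which cross $a=b$. By (F1), each of them
is a limit of lifts of the curves $c_n$. Crossing is an open condition, so for
large $n$ there are $k+1$ distinct lifts of $c_n$ which cross both $a_n$ and
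$b_n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}]
By Lemma~\ref{exist}, the sets $A_k$ cover $\partial\CG\setminus\cM$. If $A_k$
contained some $\lambda\in\cM$, then Lemma~\ref{collapse} with $c_n=c$ would
give $\lambda=c$, which is absurd. This shows (1).

If (2) fails, then for each $n$ some translate of $A_k$ meets the open balls of
radius $1/n$ about both $\lambda$ and $\lambda'$. This translate is the closure
of $A(c_n,k)$ for some curve $c_n$, so $A(c_n,k)$ also meets both balls. By
Lemma~\ref{collapse}, the sequence $c_n$ converges in $\cL$ to both $\lambda$
and $\lambda'$. Hence $\lambda=\lambda'$, a contradiction.
\end{proof}

\section{Random walks}\label{random}

A pseudo-Anosov element $\phi$ acts loxodromically on $\CG$ \cite{MM99}. Its
two fixed points in $\partial\CG$ are its attracting and repelling laminations
$\phi^+$ and $\phi^-$, and $\phi^n\lambda\to\phi^+$ for every
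$\lambda\neq\phi^-$ in $\partial\CG$. The action of $\MCG$ on $\CG$ is
acylindrical \cite{Bw08}. Therefore Theorems 1.1 and 1.5 of \cite{MT18} give
the following for every non-elementary $\mu$.

\begin{itemize}
\item[(MT1)] For any curve $c$, the sequence $w_nc$ converges almost surely to
a point $w_\infty\in\partial\CG$. The law $\nu$ of $w_\infty$, called the
\emph{hitting measure}, is stationary and has no atoms.
\item[(MT2)] If $\mu$ has finite entropy and finite logarithmic moment on
$\CG$, then $(\partial\CG,\nu)$ is the Poisson boundary of the walk.
\end{itemize}

The main step needs no assumption on entropy or moments.

\begin{theo}\label{full}
Let $\mu$ be non-elementary, and suppose that the semigroup $H$ generated by
its support contains a pseudo-Anosov element $\phi$ with $\phi^+\in\cM$. Then
$\nu(\cM)=1$.
\end{theo}

\begin{proof}
We first find two points of $\cM$ in the support of $\nu$. Stationarity gives
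$\nu(hB)\geq\mu(h)\nu(B)$ for every Borel set $B$ and every $h$. By induction,
\begin{equation}\label{positive}
\nu(B)>0\quad\Longrightarrow\quad\nu(hB)>0\ \text{ for all }h\in H.
\end{equation}
Let $U$ be an open neighborhood of $\lambda=\phi^+$. The sets $\phi^{-n}U$
$(n\geq1)$ cover $\partial\CG\setminus\{\phi^-\}$, and $\nu$ has no atoms. So
one of these sets has positive measure, and $\nu(U)>0$ by \eqref{positive}. As
$\mu$ is non-elementary, some element of $H$ moves $\lambda$ to a point
$\lambda'\neq\lambda$. Then $\lambda'\in\cM$, and by \eqref{positive} its open
neighborhoods have positive measure as well.

Fix $k$, take $U,U'$ from Theorem~\ref{cover}(2), and put
$\epsilon=\min\{\nu(U),\nu(U')\}>0$. Every translate of $A_k$ misses $U$ or
$U'$, so
\[
\nu(hA_k)\leq1-\epsilon\qquad\text{for all }h\in\MCG.
\]
The point $w_n^{-1}w_\infty=\lim_{j\to\infty}h_{n+1}\cdots h_jc$ has law $\nu$
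and is independent of $h_1,\dots,h_n$. Consequently
\[
\mathbb P(w_\infty\in A_k\mid h_1,\dots,h_n)=\nu(w_n^{-1}A_k)\leq1-\epsilon .
\]
By L\'evy's zero-one law \cite[Theorem 14.2]{W91}, the left hand side converges
almost surely to the indicator function of the event $\{w_\infty\in A_k\}$.
This indicator therefore vanishes almost surely, that is, $\nu(A_k)=0$. As $k$
was arbitrary, Theorem~\ref{cover}(1) gives $\nu(\cM)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poisson}]
The invariant foliations of a pseudo-Anosov element $\phi$ have no saddle
connections, so the complementary regions of $\phi^+$ correspond to their
singularities and the punctures \cite{L83}. A simple zero gives an ideal
triangle, and a simple pole gives a once punctured monogon. Thus $\phi^+\in\cM$
if $\phi$ is principal, and Theorem~\ref{full} applies.

By (MT2), the Poisson boundary is $(\partial\CG,\nu)$. Since $\cM$ is an
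$\MCG$-invariant Borel set of full measure, it is also $(\cM,\nu)$. Finally,
the topology which $\cM$ inherits from $\partial\CG$ is the Hausdorff topology.
Indeed, both are metrizable, and they have the same convergent sequences by
(F3), because the only lamination containing a maximal lamination $\lambda$ is
$\lambda$ itself.
\end{proof}

\begin{remark}
Suppose that $H$ is a group, for instance $H=\MCG$. Then \eqref{positive} shows
that the measure class of $\nu$ is $H$-invariant. Moreover, Chawla, Forghani,
Frisch and Tiozzo \cite[Theorem 1.2]{CFFT22} proved that in this case the
conclusion of (MT2) follows from finite entropy alone. As Theorem~\ref{full}
uses no moments, the moment condition can then be dropped from
Theorem~\ref{poisson}.
\end{remark}

\end{document}
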